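\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\k}{\Bbbk}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\SR}{\k\langle\Delta\rangle}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tC}{\widetilde{C}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
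\numberwithin{equation}{section}

\begin{document}

\title[Resonance schemes of simplicial complexes]
{A direct computation of the resonance schemes of a simplicial complex}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 13F55. Secondary 13D02, 14M12.}

\keywords{Simplicial complex, Koszul module, resonance scheme, annihilator,
Hilbert series, Fitting ideal.}

\begin{abstract}
The resonance schemes of a finite simplicial complex are cut out by the
annihilators of its Koszul modules. Aprodu, Farkas, Raicu, Sammartano, and
Suciu showed that these schemes are reduced and found their components, using
the theory of square-free modules and Hochster's formula. We obtain both
assertions in one step, over any field and with neither tool, by writing out
the product of a polynomial with a homogeneous class. We include
self-contained proofs of their duality theorem and Hilbert series formula.
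As an application, we find the minimal primary components of the zeroth
Fitting ideals of the Koszul modules, confirming a conjecture made by
Spiridon for graphs.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{sect:intro}

Koszul modules link the Chen ranks of groups \cite{PS06, PS15} with the
syzygies of algebraic curves \cite{AFPRW}. Their supports, the resonance loci,
inherit a scheme structure from the annihilator ideals, and the reducedness of
this structure plays a role in formulas for Chen ranks \cite{AFRS}. For the
Koszul modules of a simplicial complex, reducedness was established in all
weights by Aprodu, Farkas, Raicu, Sammartano, and Suciu \cite{AFRSS}. The
purpose of this note is to give a simpler proof of that theorem, together with
the two results that accompany it.

Let $\k$ be any field, let $S=\k[x_1,\dots,x_n]$, and let $\Delta$ be a
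simplicial complex on $[n]=\{1,\dots,n\}$. Dividing $S$ and the exterior algebra
$\bigwedge(e_1,\dots,e_n)$ by the monomials of the non-faces of $\Delta$ gives
the Stanley--Reisner rings $\k[\Delta]=S/I_\Delta$ and $\SR$, respectively. Left
multiplication by $\sum_j e_j\otimes x_j$ turns $\SR\otimes_\k S$ into a cochain
complex, whose $S$-dual we denote by $\bK^\Delta$. The \emph{Koszul modules} and
the \emph{(support) resonance schemes} of $\Delta$ are
\begin{equation}
\label{eq:defs}
W_i(\Delta)\coloneqq H_i(\bK^\Delta)
\qquad\text{and}\qquad
\RR_i(\Delta)\coloneqq\Spec\bigl(S/\Ann W_i(\Delta)\bigr).
\end{equation}
The modules $W_i(\Delta)$ are $\N^n$-graded. For $U\subseteq[n]$, we write
$\Delta_U=\{\sigma\in\Delta\mid\sigma\subseteq U\}$ for the induced subcomplex.
For $\ba\in\N^n$, we put $\Supp(\ba)=\{j\mid a_j>0\}$, $|\ba|=\sum_j a_j$, and
$\Delta_\ba=\Delta_{\Supp(\ba)}$. Simplicial homology has coefficients in $\k$.

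The next three statements are Theorems 1.1--1.3 of \cite{AFRSS}, where $\k$ is
taken to have characteristic zero. The first compares the Koszul modules with
the syzygies of $\k[\Delta]$.

\begin{theorem}
\label{thm:tor}
If $i\ge1$ and $\bb\in\{0,1\}^n$, then there are isomorphisms
\[
\tH_{i-1}(\Delta_\bb)\;\cong\;[W_i(\Delta)]_\bb\;\cong\;
\bigl[\Tor^S_{|\bb|-i}(\k,\k[\Delta])\bigr]_\bb^\vee,
\]
natural in the simplicial complex $\Delta$ on $[n]$.
\end{theorem}

The second gives the dimensions of all the multigraded pieces.

\begin{theorem}
\label{thm:hilb}
If $i\ge1$, then
\[
\sum_{\ba\in\N^n}\dim_\k[W_i(\Delta)]_\ba\,\bt^\ba
=\sum_{U\subseteq[n]}\dim_\k\tH_{i-1}(\Delta_U)\prod_{j\in U}\frac{t_j}{1-t_j}.
\]
\end{theorem}

For the main theorem, let $\fp_U=(x_j\mid j\notin U)$ be the prime ideal of the
coordinate subspace $\k^U=\Spec(S/\fp_U)$. An empty intersection of ideals is
understood to be $S$.

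\begin{theorem}
\label{thm:main}
If $i\ge1$, then
\begin{equation}
\label{eq:ann}
\Ann W_i(\Delta)=\bigcap_{U\,:\,\tH_{i-1}(\Delta_U)\ne0}\fp_U .
\end{equation}
Consequently, $\RR_i(\Delta)$ is reduced, and its irreducible components are the
subspaces $\k^U$ for which $U$ is maximal subject to $\tH_{i-1}(\Delta_U)\ne0$.
\end{theorem}

The proof of Theorem~\ref{thm:main} in \cite{AFRSS} has four steps. The module
$W_i(\Delta)$ is shown to be square-free in the sense of Yanagawa \cite{Ya}. The
annihilator of a square-free module is shown to be radical, by lowering
exponents one at a time. Its minimal primes are then taken from
\cite[Lemma~2.2]{Ya}. Finally, the graded pieces of $W_i(\Delta)$ are identified
with duals of $\Tor$ spaces, which are computed by Hochster's formula \cite{Ho}.

The closest earlier work is that of Fl{\o}ystad \cite{Fl}, whose \emph{enriched
homology modules} are the modules $W_i(\Delta)$ with the index shifted by one.
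Following Bayer and Sturmfels \cite{BS}, he identifies their graded pieces with
the homology of induced subcomplexes \cite[Lemma~1.1]{Fl}, which amounts to
Theorem~\ref{thm:hilb}. He also points out the link with Hochster's formula, and
quotes from \cite{Ya} the description of the minimal primes
\cite[Remark~1.2 and Proposition~1.3]{Fl}. Replacing the fourth step above by
his lemma gives the shortest proof of Theorem~\ref{thm:main} that we can
assemble from the literature. That proof still needs the three steps on
square-free modules, and it treats reducedness and the components separately.

Our contribution is to dispense with those three steps. We start from the same
identification of graded pieces, which we reprove while keeping track of the
action of the variables (Proposition~\ref{prop:module}). Both inclusions in
\eqref{eq:ann} can then be read from a single product, formula
\eqref{eq:product} below. We do not need to know beforehand that the annihilator
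is monomial or radical, and no localization or induction is involved. The whole
proof of Theorem~\ref{thm:main} is contained in Sections~\ref{sect:modules}
and~\ref{subsec:ann}.

Theorems~\ref{thm:tor} and~\ref{thm:hilb}, which that proof does not use, are
proved in Section~\ref{sect:duality}. The only outside fact needed there is that
the Koszul complex resolves $\k$. In Section~\ref{subsec:apps} we give two
applications, to a conjecture of Spiridon on graphs \cite{Sp} and to a question
on Cohen--Macaulay complexes raised in \cite{AFRSS}.

\section{Koszul modules and induced subcomplexes}
\label{sect:modules}

\subsection{The chain complex}
Let $\bK=\bigwedge(v_1,\dots,v_n)\otimes_\k S$ be the Koszul complex of
$x_1,\dots,x_n$, in which both $v_j$ and $x_j$ have as multidegree the $j$-th
unit vector. For $\sigma=\{j_1<\dots<j_i\}$, put
$v_\sigma=v_{j_1}\wedge\dots\wedge v_{j_i}$ and $x_\sigma=x_{j_1}\cdots x_{j_i}$,
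and define $e_\sigma$ likewise. The differential of $\bK$ is
\begin{equation}
\label{eq:diff}
\partial v_\sigma=\sum_{p=1}^{i}(-1)^{p-1}x_{j_p}\,v_{\sigma\setminus\{j_p\}}.
\end{equation}
Since $e_{j_p}\wedge e_{\sigma\setminus\{j_p\}}=(-1)^{p-1}e_\sigma$, the same
formula gives the differential of $\bK^\Delta$ in the basis dual to
$\{e_\sigma\}_{\sigma\in\Delta}$. Thus $\bK^\Delta$ is the multigraded subcomplex
$\bigoplus_{\sigma\in\Delta}Sv_\sigma$ of $\bK$.

\subsection{The module structure}
As a statement about vector spaces, the following proposition is
\cite[Lemma~1.1]{Fl}. Letting the variables act by inclusions is the usual point
of view in multiparameter persistence \cite{CZ}.

\begin{proposition}
\label{prop:module}
For every $i$ there is a natural identification
\[
W_i(\Delta)=\bigoplus_{\ba\in\N^n}\tH_{i-1}(\Delta_\ba)\,\bx^\ba,
\qquad
\bx^\bc\cdot(h\,\bx^\ba)=\iota_*(h)\,\bx^{\ba+\bc},
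\]
where the symbol $\bx^\ba$ marks the summand of multidegree $\ba$, and $\iota$ is
the inclusion $\Delta_\ba\subseteq\Delta_{\ba+\bc}$.
\end{proposition}

\begin{proof}
Setting $x_1=\dots=x_n=1$ turns \eqref{eq:diff} into the simplicial boundary, and
so defines a chain map $\varepsilon\colon\bK^\Delta_\bullet\to\tC_{\bullet-1}(\Delta)$
to the augmented chain complex of $\Delta$. The space $[\bK^\Delta]_\ba$ has as a
basis the elements $(\bx^\ba/x_\sigma)\,v_\sigma$ with $\sigma\in\Delta$ and
$x_\sigma\mid\bx^\ba$, that is, with $\sigma\in\Delta_\ba$. Hence $\varepsilon$
maps $[\bK^\Delta_\bullet]_\ba$ isomorphically onto $\tC_{\bullet-1}(\Delta_\ba)$.
As $\varepsilon(\bx^\bc u)=\varepsilon(u)$, multiplication by $\bx^\bc$ becomes
the inclusion $\tC_{\bullet-1}(\Delta_\ba)\subseteq\tC_{\bullet-1}(\Delta_{\ba+\bc})$.
Now pass to homology.
\end{proof}

\section{Duality and Hilbert series for Koszul modules}
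\label{sect:duality}

\subsection{Koszul modules and syzygies}
The duality comes from pairing a set of vertices with its complement. This is
the classical device behind Hochster's formula \cite{Ho} and combinatorial
Alexander duality (see \cite{BT}). We express it as a wedge product, so that the
Leibniz rule takes care of the signs.

\begin{proof}[Proof of Theorem~\ref{thm:tor}]
The first isomorphism is part of Proposition~\ref{prop:module}. For the second,
recall that $\bK$ is a free resolution of $\k$, so that
$\Tor^S_j(\k,\k[\Delta])=H_j(\bK/I_\Delta\bK)$.

Put $U=\Supp(\bb)$ and $m=|\bb|$. The complex $[\bK]_\bb$ has the basis
$\{x_{U\setminus\sigma}v_\sigma\}_{\sigma\subseteq U}$. Setting the variables
equal to $1$ identifies it with the exterior algebra
$\Lambda=\bigwedge(v_j\mid j\in U)$, whose differential is the graded derivation
$d$ with $dv_j=1$. The subcomplexes $[\bK^\Delta]_\bb$ and $[I_\Delta\bK]_\bb$
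become
\[
C=\spn\{v_\sigma\mid\sigma\in\Delta_U\}
\qquad\text{and}\qquad
D=\spn\{v_{U\setminus\sigma}\mid\sigma\subseteq U,\ \sigma\notin\Delta\}.
\]
Under the wedge product $\Lambda_i\times\Lambda_{m-i}\to\Lambda_m=\k v_U\cong\k$,
the bases $\{v_\sigma\}$ and $\{v_{U\setminus\sigma}\}$ are dual up to sign. The
product therefore induces a perfect pairing $C_i\times(\Lambda/D)_{m-i}\to\k$ for
every $i$. If $\alpha\in\Lambda_i$ and $\beta\in\Lambda_{m-i+1}$, then
$\alpha\wedge\beta\in\Lambda_{m+1}=0$, and applying $d$ gives
\[
d\alpha\wedge\beta=(-1)^{i-1}\alpha\wedge d\beta .
\]
So the differentials of $C$ and $\Lambda/D$ are transposes of each other up to
sign, and $H_i(C)\cong H_{m-i}(\Lambda/D)^\vee$, as required. The pairing on
$\Lambda$ does not depend on $\Delta$. Hence the isomorphism commutes with the
maps induced by any inclusion $\Delta'\subseteq\Delta$.
\end{proof}

\subsection{The Hilbert series}
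Here it suffices to group the multidegrees by their support.

\begin{proof}[Proof of Theorem~\ref{thm:hilb}]
By Proposition~\ref{prop:module}, the coefficient of $\bt^\ba$ on the left is
$\dim_\k\tH_{i-1}(\Delta_U)$, where $U=\Supp(\ba)$. The sum of the monomials
$\bt^\ba$ with $\Supp(\ba)=U$ is $\prod_{j\in U}t_j/(1-t_j)$.
\end{proof}

\section{Resonance schemes and their components}
\label{sect:resonance}

\subsection{The annihilator}
\label{subsec:ann}
We now deduce the main theorem from Proposition~\ref{prop:module} alone.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f=\sum_\bc\lambda_\bc\bx^\bc\in S$. Note that $f\notin\fp_U$ if and only if
$\lambda_\bc\ne0$ for some $\bc$ with $\Supp(\bc)\subseteq U$. For $\ba\in\N^n$
and $h\in\tH_{i-1}(\Delta_\ba)$ we have
\begin{equation}
\label{eq:product}
f\cdot(h\,\bx^\ba)=\sum_\bc\lambda_\bc\,\iota_*(h)\,\bx^{\ba+\bc},
\end{equation}
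and the terms on the right have distinct multidegrees.

If $f\notin\Ann W_i(\Delta)$, then some term
$\lambda_\bc\,\iota_*(h)\,\bx^{\ba+\bc}$ of some such product is non-zero. For
$U=\Supp(\ba+\bc)$, this gives $\tH_{i-1}(\Delta_U)\ne0$ and $f\notin\fp_U$.

Conversely, suppose that $0\ne h\in\tH_{i-1}(\Delta_U)$ and $f\notin\fp_U$. Choose
$\ba$ with support $U$, and $\bc$ with $\lambda_\bc\ne0$ and
$\Supp(\bc)\subseteq U$. Then $\Delta_{\ba+\bc}=\Delta_\ba$, so the corresponding
term of \eqref{eq:product} is $\lambda_\bc h\,\bx^{\ba+\bc}\ne0$. Thus
$f\notin\Ann W_i(\Delta)$.

This proves \eqref{eq:ann}. An intersection of prime ideals is radical, so
$\RR_i(\Delta)$ is the reduced union of the subspaces $\k^U$ with
$\tH_{i-1}(\Delta_U)\ne0$. Its irreducible components are the maximal ones among
these subspaces.
\end{proof}

\subsection{Fitting ideals and propagation}
\label{subsec:apps}
The ideal $\Fitt_0W_i(\Delta)$ defines a second scheme structure on the same
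locus, which can fail to be reduced \cite[Example~5.3]{AFRSS}.
Proposition~\ref{prop:module} determines this structure at the generic point of
each component. The localization computed in the next proof also appears in
\cite[Proposition~1.3(b)]{Fl}.

\begin{corollary}
\label{cor:fitting}
Let $U$ be maximal subject to $\tH_{i-1}(\Delta_U)\ne0$, and let
$r=\dim_\k\tH_{i-1}(\Delta_U)$. Then the $\fp_U$-primary component of
$\Fitt_0W_i(\Delta)$ is $\fp_U^{\,r}$.
\end{corollary}

\begin{proof}
Write $\fp=\fp_U$, and let $N\subseteq W_i(\Delta)$ be the sum of the graded
pieces whose multidegree has support $U$. The pieces with strictly larger support
vanish. By Proposition~\ref{prop:module}, it follows that $N$ is a submodule
isomorphic to $(S/\fp)^{\oplus r}$, and that $x_UW_i(\Delta)\subseteq N$. Since
$x_U\notin\fp$, we get $W_i(\Delta)_\fp\cong(S_\fp/\fp S_\fp)^{\oplus r}$. The
formation of $\Fitt_0$ commutes with localization and takes direct sums to
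products, so $(\Fitt_0W_i(\Delta))S_\fp=\fp^rS_\fp$. Finally, $\fp$ is generated
by variables, so $\fp^r$ is $\fp$-primary and $\fp^rS_\fp\cap S=\fp^r$.
\end{proof}

Take $i=1$ and let $\Delta$ be a connected graph. If $T$ is a minimal set of
vertices whose removal disconnects the graph, and $s$ connected components
remain, then the corresponding primary component is $(x_j\mid j\in T)^{s-1}$.
This is the conjecture on minimal components in \cite[\S3.2]{Sp}, proved there for
trees. We do not address the stronger conjecture in \cite{Sp}, which concerns the
whole Fitting ideal.

It is left open in \cite[\S5]{AFRSS} whether the loci $\RR_i(\Delta)$ of a
Cohen--Macaulay complex propagate, that is, increase with $i$ for
$1\le i\le\dim\Delta+1$. Theorem~\ref{thm:main} shows that an inclusion can fail
even between two non-empty loci.

\begin{example}
\label{ex:disk}
Let $\Delta$ have facets $125$, $235$, $345$, $145$, and $126$. This is the cone
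with apex $5$ over the cycle $1234$, with one more triangle attached along the
edge $12$. It triangulates a disk, so it is Cohen--Macaulay. Adding the vertex $6$
to an induced subcomplex attaches either an isolated point or a cone over a
simplex, and does not change $\tH_1$. An induced subcomplex avoiding $6$ is either
a cone or a subgraph of the cycle. Hence $\tH_1(\Delta_U)\ne0$ exactly when
$U\setminus\{6\}=\{1,2,3,4\}$, and $\RR_2(\Delta)$ is the hyperplane $x_5=0$. On the
other hand, $\Delta_{\{5,6\}}$ is disconnected, so
$\k^{\{5,6\}}\subseteq\RR_1(\Delta)$. Therefore
$\RR_1(\Delta)\not\subseteq\RR_2(\Delta)$.
\end{example}

\begin{thebibliography}{AFPRW19}

\bibitem[AFPRW19]{AFPRW}
M.~Aprodu, G.~Farkas, \c{S}.~Papadima, C.~Raicu, and J.~Weyman,
\emph{Koszul modules and Green's conjecture},
Invent. Math. \textbf{218} (2019), 657--720.

\bibitem[AFRSS24]{AFRSS}
M.~Aprodu, G.~Farkas, C.~Raicu, A.~Sammartano, and A.~I.~Suciu,
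\emph{Higher resonance schemes and Koszul modules of simplicial complexes},
J. Algebraic Combin. \textbf{59} (2024), 787--805; arXiv:2309.00609.

\bibitem[AFRS24]{AFRS}
M.~Aprodu, G.~Farkas, C.~Raicu, and A.~I.~Suciu,
\emph{Reduced resonance schemes and Chen ranks},
J. Reine Angew. Math. (2024); arXiv:2303.07855.

\bibitem[BS98]{BS}
D.~Bayer and B.~Sturmfels,
\emph{Cellular resolutions of monomial modules},
J. Reine Angew. Math. \textbf{502} (1998), 123--140.

\bibitem[BT09]{BT}
A.~Bj\"orner and M.~Tancer,
\emph{Combinatorial Alexander duality---a short and elementary proof},
Discrete Comput. Geom. \textbf{42} (2009), 586--593.

\bibitem[CZ09]{CZ}
G.~Carlsson and A.~Zomorodian,
\emph{The theory of multidimensional persistence},
Discrete Comput. Geom. \textbf{42} (2009), 71--93.

\bibitem[Fl07]{Fl}
G.~Fl{\o}ystad,
\emph{Enriched homology and cohomology modules of simplicial complexes},
J. Algebraic Combin. \textbf{25} (2007), 285--307.
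Statement numbers refer to arXiv:math/0411570.

\bibitem[Ho77]{Ho}
M.~Hochster,
\emph{Cohen--Macaulay rings, combinatorics, and simplicial complexes},
in: Ring theory II, Lecture Notes in Pure and Appl. Math., vol.~26,
Dekker, New York, 1977, 171--223.

\bibitem[PS06]{PS06}
\c{S}.~Papadima and A.~I.~Suciu,
\emph{Algebraic invariants for right-angled Artin groups},
Math. Ann. \textbf{334} (2006), 533--555.

\bibitem[PS15]{PS15}
\c{S}.~Papadima and A.~I.~Suciu,
\emph{Vanishing resonance and representations of Lie algebras},
J. Reine Angew. Math. \textbf{706} (2015), 83--101.

\bibitem[Sp26]{Sp}
C.~Spiridon,
\emph{On monomial resonance},
preprint (2026), arXiv:2606.19006.

\bibitem[Ya00]{Ya}
K.~Yanagawa,
\emph{Alexander duality for Stanley--Reisner rings and squarefree
$\mathbb{N}^n$-graded modules},
J. Algebra \textbf{225} (2000), 630--645.

\end{thebibliography}

\end{document}
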